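\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\gl}{\mathrm{gl}}
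\newcommand{\pic}{\mathrm{pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\title{The Picard Group of Equivariant $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Picard group of genuine equivariant complex $K$-theory for every finite group $G$, and with it the homotopy groups of the global Picard spectrum of $\KU$. Besides the classical twists and the class group of the representation ring, there is a third, exotic contribution. It is built from Bogomolov multipliers of centralizers, is dual to a summand of $\bigoplus_p SK_1(\Z_p[G])$, and first appears for groups of order $192$.

For compact Lie groups we prove that the exotic contribution is finite, and that it vanishes if every element of $\pi_0G$ has prime power order. For connected $G$ the Picard group is $\Z/2\oplus H^3(BG;\Z)$.
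\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Picard Spectra and Twists of $K$-Theory}

Given a commutative algebra $R$ in genuine $G$-spectra, let $\Pic(R)$ denote the group of invertible $R$-modules. In response to a question of Schwede \cite[Remark 5.1.18]{Sch18}, P\"utzst\"uck \cite{Put25} attached to each ultra-commutative global ring spectrum $R$ a global spectrum $\pic_{\mathrm{eq}}(R)$ with $\pi_0^G\pic_{\mathrm{eq}}(R)=\Pic(R_G)$ for all finite groups $G$. Its homotopy groups in positive degrees can be read off from those of $R$. For global $K$-theory they are $R(G)^\times$ in degree $1$, the representation ring $R(G)$ in all higher odd degrees, and zero otherwise. In this paper we compute the remaining group
\[
\pi_0^G\pic_{\mathrm{eq}}(\KU)=\Pic(\KU_G).
\]
This is the group of all twists of the genuine equivariant $K$-theory of a point. For the trivial group it is $\Z/2$, see \cite{MS16}. G\'omez \cite{Gom09} determined the twists of the associated Borel theory, and pointed out that the group classifying the twists of the genuine theory was not known.

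There are two familiar sources of invertible $\KU_G$-modules, for any compact Lie group $G$.
\begin{itemize}
\item The \emph{geometric twists} of Donovan--Karoubi and Atiyah--Segal \cite{DK70,AS04} come from representation spheres and central extensions of $G$. They form a group $\Tw(G)$ with underlying set $\Z/2\times H^1(BG;\Z/2)\times H^3(BG;\Z)$.
\item The \emph{algebraic} modules are the invertible retracts of finite free modules. They form the class group $\Pic(R(G))$.
\end{itemize}
The second group lies in the subgroup $\Pic^0(\KU_G)$ of modules whose underlying $\KU$-module with $G$-action is trivial. We show that these two sources do not in general exhaust $\Pic(\KU_G)$, and for finite groups we determine exactly what is missing.

Call an element $s\in G$ \emph{$p$-regular} if its order is finite and prime to $p$. Write $Z(s)$ for its centralizer, and $N_p(s)$ for the group of all $g$ with $gsg^{-1}\in\{s,s^p,s^{p^2},\dots\}$. The \emph{Bogomolov multiplier} $B_0(H)$ of a finite group $H$ consists of the classes in $H^3(BH;\Z)$ which vanish on every abelian subgroup \cite{Bog88}.

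\begin{introthm}[Proposition \ref{prop:split} and Theorem \ref{thm:finite}]\label{intro:finite}
Let $G$ be a finite group. Then $\Pic(\KU_G)=\Tw(G)\oplus\Pic^0(\KU_G)$, and there is an exact sequence
\[
0\to\Pic(R(G))\to\Pic^0(\KU_G)\to\bigoplus_p\ \bigoplus_{s\neq1}\ \bigl(B_0(Z(s))_{(p)}\bigr)^{N_p(s)}\to0.
\]
Here $p$ runs through the primes, and $s$ through the non-trivial $p$-regular elements of $G$ up to conjugation and the relation $s\sim s^p$.
\end{introthm}

Theorem \ref{thm:finite} also determines the extension, by giving a presentation in terms of projective characters. The right hand term vanishes for $p$-groups and for all groups of order less than $192$, but not in general (Example \ref{ex:exotic}). Its dual occurs in Oliver's computation of Whitehead groups. Comparing the two results gives
\[
|\Pic(\KU_G)|=\frac{|\Tw(G)|}{|B_0(G)|}\cdot|\Pic(R(G))|\cdot\prod_p|SK_1(\Z_p[G])|.
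\]

Much of the argument works in positive dimension.

\begin{introthm}[Proposition \ref{prop:split}, Theorem \ref{thm:lie} and Corollary \ref{cor:connected}]\label{intro:lie}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item We have $\Pic(\KU_G)=\Tw(G)\oplus\Pic^0(\KU_G)$, and $\Pic(R(G))$ has finite index in $\Pic^0(\KU_G)$.
\item If every element of $\pi_0G$ has prime power order, then
\[\Pic(\KU_G)=\Tw(G)\oplus\Pic(R(G)).\]
\item If $G$ is connected, then $\Pic(\KU_G)\cong\Z/2\oplus H^3(BG;\Z)$.
\end{enumerate}
\end{introthm}

For groups of positive dimension not covered by (2), we bound the index in (1) but do not compute it.

\subsection*{Local Twists}

Our approach is to study a $\KU_G$-module as a family over $\operatorname{Spec}R(G)$. The closed points of this scheme come from pairs $(p,s)$ with $s$ a $p$-regular element. Let $E$ be $p$-complete $K$-theory with coefficients in the Witt vectors $W(\Fbar)$. Geometric fixed points at $\langle s\rangle$ give a symmetric monoidal functor
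\[
F_s\colon\Mod_{\KU_G}(\Sp_G)\to\Fun(BZ(s),\Mod_E)
\]
which plays the role of the completed stalk at $(p,s)$.

\begin{introthm}[Corollary \ref{cor:detect} and Theorem \ref{thm:local}]\label{intro:local}
Let $G$ be a compact Lie group and $L\in\Pic(\KU_G)$.
\begin{enumerate}
\item $L$ is algebraic if and only if $F_s(L)$ is trivial for all pairs $(p,s)$.
\item If $F_s(L)$ is even and $Z(s)$ acts trivially on $\pi_0F_s(L)$, then $F_s(L)$ is the twist by a unique class $\alpha_{p,s}(L)\in H^3(BZ(s);\Z)_{(p)}$.
\end{enumerate}
\end{introthm}

It remains to decide which families of local twists occur. By playing different primes against each other, we show that a module in $\Pic^0(\KU_G)$ has trivial characters in characteristic zero. This forces $\alpha_{p,s}(L)$ into the Bogomolov multiplier. Conversely, for finite $G$ a twist by a Bogomolov class is rationally trivial. It can therefore be inserted at a single closed point of the one-dimensional scheme $\operatorname{Spec}R(G)$, and this produces the exotic modules.

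\subsection*{Outline}

Section \ref{sec:rec} collects background and constructs the algebraic and geometric modules. Section \ref{sec:local} contains the local theory and the proof of Theorem \ref{intro:local}. In Section \ref{sec:borel} we find the constraints on the local twists and deduce Theorem \ref{intro:lie}. In Section \ref{sec:finite} we realize local twists by Galois descent and gluing, which completes the proof of Theorem \ref{intro:finite}.

\subsection*{Relation to other work}

For the sphere spectrum, Fausk--Lewis--May \cite{FLM01}, building on work of tom Dieck and Petrie, give an exact sequence in which the class group of the Burnside ring plays the role of $\Pic(R(G))$; see also Krause \cite{Kra20}. For connected $G$ with torsion-free fundamental group, Mathew--Naumann--Noel \cite{MNN17} identify $\KU_G$-modules with modules over a non-equivariant ring spectrum, and that case of Theorem \ref{intro:lie}(3) follows easily. We use their theorem for unitary groups. For finite $G$, the category of $\KU_G$-modules is also the equivariant bootstrap class of Kasparov theory \cite{BD26}.

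Theorem \ref{thm:completion} is a $p$-adic counterpart of the description of the completions of equivariant $K$-theory with complex coefficients by Freed--Hopkins--Teleman \cite{FHT08}, where the characters of geometric twists also appear. Both are descendants of the localization and completion theorems of Atiyah and Segal. Theorem \ref{thm:local} is a version with Witt vector coefficients of the theorem of G\'omez \cite{Gom09}, and we prove it with Rezk's logarithm \cite{Rez06}. The presentation in Section \ref{sec:finite} is modelled on the classical id\`elic description of class groups of orders.

\section{Recollections on Equivariant $K$-Theory}\label{sec:rec}

Throughout, $G$ is a compact Lie group with identity component $G^0$, subgroups are closed, and $\T=U(1)$. A \emph{$p$-element} is an element of finite $p$-power order.

\subsection{Modules over $\KU_G$}

The global $K$-theory spectrum \cite[Section 6.4]{Sch18} gives commutative algebras $\KU_G$ in the $\infty$-categories $\Sp_G$, which represent Segal's theory $K_G^*$ on finite $G$-complexes. It also gives coherent algebra maps $f^*\KU_G\to\KU_H$ for homomorphisms $f\colon H\to G$, cf.~\cite{LNP25}. These induce the usual restriction maps and are equivalences for injective $f$. In particular, $\KU_G$ is an algebra over the inflation of $\KU$.

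We write $\one=\KU_G$ for the unit module. A module is \emph{perfect} if it lies in the thick subcategory generated by the function spectra $\KU_G^Y$ for finite $G$-complexes $Y$. Perfect, compact and dualizable modules coincide, so invertible modules are perfect.

\begin{notation}
For each prime $p$ we fix an isomorphism between $\CC$ and the completed algebraic closure of $\Q_p$. Then $W=W(\Fbar)$ is a subring of $\CC$ containing all roots of unity of order prime to $p$. We regard elements of $R(G)$ as class functions, and for $p$-regular $s\in G$ we set
\[
\fm_{p,s}=\{x\in R(G): x(s)\in pW\}.
\]
If $u$ is a $p$-element commuting with $s$, then $x(su)$ and $x(s)$ have the same image in $\Fbar$. In particular
\begin{equation}\label{eq:congruence}
x\notin\fm_{p,s}\ \Longrightarrow\ x(su)\neq0.
\end{equation}
\end{notation}

\begin{proposition}\label{prop:facts}
~\begin{enumerate}
\item For $H\leq G$, the ring $R(H)$ is finite over $R(G)$. Every maximal ideal of $R(G)$ has the form $\fm_{p,s}$.
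\item The geometric fixed points $\Phi^H\KU$ vanish unless $H$ is topologically cyclic. If $g$ has finite order $n$, evaluation at $g$ induces $\pi_*\Phi^{\langle g\rangle}\KU\cong\Z[1/n,\zeta_n]\otimes\pi_*\KU$.
\item For $G=U(N)$, every perfect module lies in the thick subcategory generated by $\one$.
\item The group $H^3(BG;\Z)$ is finite, and it is the group of central extensions of $G$ by $\T$ under Baer sum.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \cite[Section 3]{Seg68}, where finiteness is proved and every prime ideal is shown to come from a topologically cyclic subgroup. Part (3) is a case of the theorem of \cite[Section 8]{MNN17} quoted in the introduction. For (4) see \cite[Section 6]{AS04}; finiteness holds because $BG$ has finite type and even rational cohomology.

Part (2) goes back to tom Dieck. The ring $\pi_*\Phi^H\KU$ is obtained from $R(H)\otimes\pi_*\KU$ by inverting the Euler classes of complex representations $V$ with $V^H=0$, which gives the formula for finite cyclic groups. Every element of $H$ is conjugate into one of finitely many topologically cyclic subgroups $S$ \cite[Section 1]{Seg68}. If these are all proper, choose for each a representation with $V^H=0\neq V^S$. The product of their Euler classes is zero.
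\end{proof}

\subsection{Algebraic Modules}

The functor $\pi_0^G$ is a symmetric monoidal equivalence from the homotopy category of retracts of finite sums of copies of $\one$ to the category of finitely generated projective $R(G)$-modules. This embeds $\Pic(R(G))$ in $\Pic(\KU_G)$ as the subgroup of \emph{algebraic} modules.

\begin{definition}
For $L\in\Pic(\KU_G)$, let $I(L)\subseteq R(G)$ be the ideal generated by the products $yy'$ with $y\in\pi_0^GL$ and $y'\in\pi_0^GL^{-1}$. We call $L$ \emph{trivial at} a maximal ideal $\fm$ if $I(L)\not\subseteq\fm$.
\end{definition}

\begin{lemma}\label{lem:algebraic}
An invertible module is algebraic if and only if it is trivial at every maximal ideal.
\end{lemma}
\begin{proof}
An equation $1=\sum_{i=1}^ky_iy_i'$ exhibits $\one$ as a retract of $(L^{-1})^{\oplus k}$. Hence $L$ is a retract of $\one^{\oplus k}$, and so is $L^{-1}$ by symmetry. The converse is clear.
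\end{proof}

\subsection{Geometric Twists}

We need the twists of \cite{AS04} as invertible modules in $\Sp_G$, so we include a construction.

\begin{construction}\label{con:twist}
Let $S\to\widetilde G\to G$ be a central extension by a torus with character group $S^*$. The $S$-fixed points $A=(\KU_{\widetilde G})^S$ form a commutative $\KU_G$-algebra representing $K_{\widetilde G}^*(Y)$ on finite $G$-complexes $Y$. This group is graded by the weights $\lambda\in S^*$.

Let $A'$ be the corresponding algebra for the extension $S\times\widetilde G\to G$. The projection $S\times\widetilde G\to\widetilde G$ and the characters of $S$ give an equivalence $\bigoplus_{\lambda\in S^*}A\simeq A'$. The multiplication $S\times\widetilde G\to\widetilde G$ gives another map $A\to A'$. Its $\lambda$-component is a $\KU_G$-linear endomorphism of $A$ which induces the projection to weight $\lambda$. The mapping telescope $K^\lambda$ of this endomorphism is a retract of $A$ representing the part of weight $\lambda$.

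If $S=\T$ and the extension has class $\alpha\in H^3(BG;\Z)$, we write $K^\alpha$ for the part of weight one. Thus $\pi_0^HK^\alpha$ is the Grothendieck group $R^\alpha(H)$ of weight one representations of the preimage of $H$. The construction commutes with restriction to subgroups.
\end{construction}

\begin{lemma}\label{lem:twist}
The assignment $\alpha\mapsto K^\alpha$ is a homomorphism $H^3(BG;\Z)\to\Pic(\KU_G)$. The modules
\begin{equation}\label{eq:tw}
\Sigma^\epsilon S^{\sigma-1}\otimes K^\alpha,\qquad \epsilon\in\{0,1\},\quad\sigma\in\Hom(G,O(1)),\quad\alpha\in H^3(BG;\Z),
\end{equation}
form a subgroup $\Tw(G)$ of $\Pic(\KU_G)$.
\end{lemma}
\begin{proof}
Let $H\leq G$ be topologically cyclic. Its preimage in $\widetilde G$ is abelian, so each $\lambda$ extends to a character of it, and this character is a basis of the $\KU_H$-module $\res_HK^\lambda$. Hence the unit $\one\to K^0$ and the multiplications $K^\lambda\otimes K^\mu\to K^{\lambda+\mu}$ restrict to equivalences over $H$. They are therefore equivalences, by Proposition \ref{prop:facts}(2). Inflation identifies $K^\lambda$ with the weight one part for the pushout of $\widetilde G$ along $\lambda$. Applying this to the fiber product of two extensions by $\T$ gives $K^\alpha\otimes K^\beta\simeq K^{\alpha+\beta}$.

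Now let $V$ be an oriented representation of even dimension, and let $\alpha$ be the class of the extension pulled back from $\mathrm{Spin}^c(V)$. The Thom class has weight one, so it defines a map $S^V\otimes\KU_G\to K^\alpha$. By the Thom isomorphism \cite{Ati68} this is an equivalence over subgroups on which the extension splits, and hence an equivalence. Take $V=1+\sigma+\tau+\sigma\tau$. Since the complex representation spheres $S^2$ and $S^{2\sigma\tau}$ become trivial over $\KU_G$, we get $S^{\sigma-1}\otimes S^{\tau-1}\otimes\KU_G\simeq S^{\sigma\tau-1}\otimes K^\alpha$. So the finite set \eqref{eq:tw} is closed under products.
\end{proof}

\begin{definition}
For $\alpha\in H^3(BG;\Z)$ and commuting $g,h\in G$, let $\langle g,h\rangle_\alpha\in\T$ be the commutator of lifts of $g$ and $h$. Let $B_0(G)$ be the group of those $\alpha$ for which $\langle g,h\rangle_\alpha=1$ whenever $g$ has finite order.
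\end{definition}

For finite $G$ this is the Bogomolov multiplier. The pairing is additive in $\alpha$ and bimultiplicative on abelian subgroups. So if $\alpha$ is $p$-primary, then $\langle g,h\rangle_\alpha$ depends only on the $p$-part of $g$. This proves:

\begin{lemma}\label{lem:commutator}
Let $\alpha\in H^3(BG;\Z)_{(p)}$, and let $s$ be central and $p$-regular. Then $\langle s,-\rangle_\alpha=1$. Moreover, $\alpha\in B_0(G)$ if and only if $\langle su,-\rangle_\alpha=1$ for all $p$-elements $u$.\qed
\end{lemma}

\section{Local Twists}\label{sec:local}

This section describes invertible modules near one closed point of $\operatorname{Spec}R(G)$ and proves Theorem \ref{intro:local}. We fix a prime $p$. Let $E$ be the $p$-completion of the colimit of the finite \'etale extensions of $\KU_p^\wedge$ realizing the rings $W(\mathbb F_{p^k})$. It is a $K(1)$-local commutative $\KU$-algebra with $\pi_*E=W\otimes\pi_*\KU$. The only invertible $E$-modules are $E$ and $\Sigma E$ \cite[Section 2.4]{MS16}.

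\subsection{Stalks and Characters}

\begin{construction}
Let $g\in G$ have finite order $n$ and put $C=\langle g\rangle$. Restriction to $Z(g)$ followed by $\Phi^C$ is an exact symmetric monoidal functor from $\KU_G$-modules to $\Phi^C\KU$-modules in spectra with $Z(g)$-action.

The group $Z(g)$ acts on $\Phi^C\KU$ by $\KU$-algebra maps, and trivially on $\pi_0$. By Proposition \ref{prop:facts}(2) this algebra is \'etale. The space of $\KU$-algebra maps from it to any other algebra is therefore the set of ring maps on $\pi_0$ \cite[Section 7.5.4]{Lur17}. So the action is canonically trivial, and we can make the following definitions.
\begin{enumerate}
\item The \emph{character} of an invertible module $L$ at $g$ is the $\Z/2$-graded line $\pi_*\Phi^CL\otimes_{\Z[1/n,\zeta_n]}\CC$ with its $Z(g)$-action. This gives a homomorphism
\[
\chi_g\colon\Pic(\KU_G)\to\Z/2\times\Hom(\pi_0Z(g),\CC^\times).
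\]
\item If $g=s$ is $p$-regular, the inclusion $\Z[1/n,\zeta_n]\subset W$ gives the \emph{stalk functor}
\[
F_s\colon\Mod_{\KU_G}(\Sp_G)\to\Fun(BZ(s),\Mod_E),\qquad M\mapsto\Phi^CM\otimes_{\Phi^C\KU}E.
\]
\end{enumerate}
Both commute with conjugation and with restriction to subgroups containing $g$. The functor $F_s$ is exact and symmetric monoidal, and $F_s(\KU_G^Y)\simeq E^{Y^s}$. It induces a ring map
\[
R(G)\to A_s:=E^0(BZ(s))
\]
whose composite with the augmentation $A_s\to W$ is evaluation at $s$.
\end{construction}

\begin{example}\label{ex:character}
The group $\pi_0^CK^\alpha=R^\alpha(C)$ is free over $R(C)$ on any character of weight one. Conjugation by $h\in Z(g)$ multiplies this generator by the character $\langle-,h\rangle_\alpha$ of $C$, up to a sign convention. So $\chi_g(K^\alpha)$ is even, and it is trivial if and only if $\langle g,-\rangle_\alpha=1$.
\end{example}

\begin{lemma}\label{lem:specialize}
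If $L$ is trivial at $\fm_{p,s}$, then $\chi_{su}(L)$ is trivial for every $p$-element $u\in Z(s)$.
\end{lemma}
\begin{proof}
Choose $y\in\pi_0^GL$ and $y'\in\pi_0^GL^{-1}$ with $yy'\notin\fm_{p,s}$. Then $(yy')(su)\neq0$ by \eqref{eq:congruence}, so $y$ gives a non-zero invariant vector of even degree in $\chi_{su}(L)$.
\end{proof}

\subsection{A Completion Theorem}

\begin{theorem}\label{thm:completion}
Let $s\in G$ be $p$-regular. Then $E^1(BZ(s))=0$, the ring $A_s$ is flat over $R(G)$, and for every perfect module $M$ the natural map
\[
\pi_*^G(M)\otimes_{R(G)}A_s\to\pi_*\bigl(F_s(M)^{hZ(s)}\bigr)
\]
is an isomorphism. If $G$ is finite, then $A_s$ is the local factor of $R(G)\otimes W$ through which evaluation at $s$ factors.
\end{theorem}
\begin{proof}
We first treat $U=U(N)$. Let $s$ have order $n$ and lie in the diagonal torus $T$. Let $t_1,\dots,t_N$ be the standard characters of $T$. Then $E^0(BT)=W[[x_1,\dots,x_N]]$, where $1+x_i$ is the line bundle associated to $t_i$. We claim that $F_s$ sends $t_i$ to $t_i(s)(1+x_i)$.

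The constant term is correct by construction. The character $t_i^n$ is inflated from $T/C$, where $C=\langle s\rangle$. Inflation induces a map of $\KU$-algebras $\KU_{T/C}\to\Phi^C\KU_T$, whose underlying map of algebras with action must be the unit. Hence $t_i^n$ is sent to $(1+x_i)^n$. Since $n$ is a unit in $W$, an $n$-th root of this power series is determined by its constant term, and the claim follows.

Let $\lambda_j$ be the distinct eigenvalues of $s$, with multiplicities $N_j$, so that $Z(s)=\prod_jU(N_j)$. Then $E^*(BZ(s))$ is even, and $A_s$ is the power series ring on the elementary symmetric functions of the blocks of variables $x_i$. So $A_s$ classifies tuples of monic deformations $f_j$ of the polynomials $(X-\lambda_j)^{N_j}\in\Fbar[X]$, the universal one being $f_j=\prod(X-\lambda_j(1+x_i))$ with $i$ in the $j$-th block. The completion of $R(U)\otimes W$ at the kernel of evaluation at $s$ modulo $p$ classifies monic deformations of $\prod_j(X-\lambda_j)^{N_j}$. By the claim, the map from this completion to $A_s$ classifies $\prod_jf_j$. As the $\lambda_j$ are distinct modulo $p$, it is an isomorphism by Hensel's lemma. In particular $A_s$ is flat over $R(U)$. Both sides of the map in the theorem are now homological functors of $M$, and they agree on $\one$. Proposition \ref{prop:facts}(3) finishes this case.

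In general, embed $G$ in $U=U(N)$ and write $A_s^U$ for the ring just considered. Let $s=s_1,\dots,s_r$ represent the finitely many conjugacy classes of $G$ that are conjugate to $s$ in $U$. For a finite $G$-complex $Y$ we have
\[
\bigl((U\times_GY)^s\bigr)_{hZ_U(s)}\simeq\coprod_i\,(Y^{s_i})_{hZ_G(s_i)}.
\]
So the unitary case, applied to $U\times_GY$, gives an isomorphism
\begin{equation}\label{eq:induced}
K_G^*(Y)\otimes_{R(U)}A_s^U\cong\prod_iE^*\bigl((Y^{s_i})_{hZ_G(s_i)}\bigr).
\end{equation}
By naturality its components are induced by the functors $F_{s_i}$ for $G$. For $Y$ a point we find that $E^1(BZ_G(s_i))=0$, and that $\prod_iA_{s_i}\cong R(G)\otimes_{R(U)}A_s^U$ is flat over $R(G)$. Thus \eqref{eq:induced} is the product over $i$ of the maps in the theorem for $M=\KU_G^Y$. This proves the theorem for these modules, and hence for all perfect ones.

If $G$ is finite, then $R(G)\otimes W$ is a finite product of complete local rings. By Proposition \ref{prop:facts}(1), $\prod_iA_{s_i}$ is a completion of it, and so is a product of some of these factors. Each $A_{s_i}$ is local, because an element with invertible augmentation is invertible. The last statement follows.
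\end{proof}

\begin{corollary}\label{cor:detect}
An invertible module $L$ is trivial at $\fm_{p,s}$ if and only if $F_s(L)$ is trivial. In particular, $L$ is algebraic if and only if $F_s(L)$ is trivial for all $p$ and $s$.
\end{corollary}
\begin{proof}
If $yy'\notin\fm_{p,s}$, then $F_s(y)\colon E\to F_s(L)$ is a split injection on underlying $E$-modules, and hence an equivalence. Conversely, let $F_s(L)$ be trivial. The theorem applied to $L$ and $L^{-1}$ gives $I(L)A_s=A_s$, and applying the augmentation gives $I(L)\not\subseteq\fm_{p,s}$. For the last sentence use Lemma \ref{lem:algebraic} and Proposition \ref{prop:facts}(1).
\end{proof}

\subsection{Classification of Stalks}

For a compact Lie group $Z$, let $\Loc(Z)$ be the group of invertible objects of $\Fun(BZ,\Mod_E)$ with underlying module $E$ and trivial action on $\pi_0$. By construction, $F_s(L)$ lies in $\Loc(Z(s))$ exactly when $\chi_s(L)$ is trivial.

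\begin{theorem}\label{thm:local}
Let $s$ be a central $p$-regular element of a compact Lie group $Z$. Then
\[
H^3(BZ;\Z)_{(p)}\to\Loc(Z),\qquad\alpha\mapsto F_s(K^\alpha)
\]
is an isomorphism. In particular $\Loc(Z)$ is a finite $p$-group.
\end{theorem}
\begin{proof}
The map is defined by Lemma \ref{lem:commutator} and Example \ref{ex:character}. Suppose that $F_s(K^\alpha)$ is trivial. By Corollary \ref{cor:detect} there are irreducible representations $V\in R^\alpha(Z)$ and $V'\in R^{-\alpha}(Z)$ with $V\otimes V'\notin\fm_{p,s}$. The lifts of $s$ are central by Lemma \ref{lem:commutator}, so $s$ acts on $V\otimes V'$ by a root of unity. Hence $\dim V$ is prime to $p$. The determinant of $V$ splits the extension with class $\dim V\cdot\alpha$, so $\alpha=0$. This proves injectivity.

It now suffices to show that $\Loc(Z)$ has at most as many elements as the finite group $H^3(BZ;\Z_p)\cong H^3(BZ;\Z)_{(p)}$. An object of $\Loc(Z)$ is classified by a map $BZ\to BGL_1E$ which lifts to the universal cover. Since $\pi_1E=0$, it follows that $(\tau_{\geq2}\gl_1E)^1(BZ)$ surjects onto $\Loc(Z)$.

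By \cite[Theorem 1.9]{Rez06}, which applies because $\pi_0E$ is torsion-free, there is a map of spectra $\ell\colon\gl_1E\to E$ such that $\ell(1+x)=x-\psi(x)/p$ for $x\in\widetilde E^0(S^{2k})$ and $k\geq1$. Here $\psi$ is a natural ring endomorphism lifting the Frobenius, which for $\KU_p^\wedge$ is the Adams operation $\psi^p$. On $\pi_{2k}\cong W$ the map $\ell$ is therefore $1-p^{k-1}\varphi$, where $\varphi$ is the Frobenius of $W$. This is bijective for $k\geq2$, and surjective with kernel $\Z_p$ for $k=1$. We obtain a fiber sequence
\[
\Sigma^2H\Z_p\to\tau_{\geq2}\gl_1E\to\tau_{\geq2}E.
\]
In the exact sequence
\[
E^0(BZ)\to(\tau_{\leq1}E)^0(BZ)=W\to(\tau_{\geq2}E)^1(BZ)\to E^1(BZ)
\]
the first map is onto and the last group vanishes by Theorem \ref{thm:completion}. Thus $(\tau_{\geq2}E)^1(BZ)=0$, and $H^3(BZ;\Z_p)$ surjects onto $(\tau_{\geq2}\gl_1E)^1(BZ)$.
\end{proof}

\begin{definition}
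Let $L\in\Pic(\KU_G)$, and let $s$ be $p$-regular with $\chi_s(L)$ trivial. The \emph{local twist} $\alpha_{p,s}(L)$ is the unique class $\alpha\in H^3(BZ(s);\Z)_{(p)}$ with $F_s(L)\simeq F_s(K^\alpha)$.
\end{definition}

By Corollary \ref{cor:detect}, it is also the unique $p$-primary class such that $\res_{Z(s)}L\otimes K^{-\alpha}$ is trivial at $\fm_{p,s}\subset R(Z(s))$. It is additive in $L$, and compatible with conjugation and with restriction to subgroups.

\section{Borel Trivial Modules}\label{sec:borel}

We now compare the local twists at different points, and prove Theorem \ref{intro:lie}. Recall that $\Pic^0(\KU_G)$ consists of the modules which become trivial in $\Fun(BG,\Mod_\KU)$.

\subsection{Splitting off the Geometric Twists}

\begin{proposition}\label{prop:split}
An invertible module lies in $\Pic^0(\KU_G)$ if and only if it is trivial at $\fm_{p,1}$ for all $p$. The modules \eqref{eq:tw} are pairwise distinct, and
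\[
\Pic(\KU_G)=\Tw(G)\oplus\Pic^0(\KU_G).
\]
\end{proposition}
\begin{proof}
If $L\in\Pic^0(\KU_G)$, then $F_1(L)$ is trivial at every prime, and Corollary \ref{cor:detect} applies. Conversely, suppose that $L$ is trivial at every $\fm_{p,1}$. Then its underlying module is $\KU$, and the image of the restriction $\pi_0^GL\to\pi_0L\cong\Z$ lies in no $p\Z$. So some map $\one\to L$ is an underlying equivalence.

Let $L$ be any invertible module. Its underlying module is $\KU$ or $\Sigma\KU$, so $\chi_1(L)$ is a pair $(\epsilon,\sigma)$ with $\sigma\colon G\to\{\pm1\}$. The module \eqref{eq:tw} has character $(\epsilon,\sigma)$ at $1$. It remains to show that if $\chi_1(L)$ is trivial, then $L\otimes K^{-\alpha}\in\Pic^0(\KU_G)$ for exactly one $\alpha$. By Theorem \ref{thm:local}, $\alpha_{p,1}(K^\alpha)$ is the $p$-primary part of $\alpha$. So the unique solution is $\alpha=\sum_p\alpha_{p,1}(L)$.
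\end{proof}

\subsection{Vanishing of Characters}

Let $\Pic'(\KU_G)$ be the group of modules $L$ such that $\chi_g(L)$ is trivial for all $g$ of finite order. All local twists of such a module are defined.

\begin{proposition}\label{prop:characters}
We have $\Pic'(\KU_G)=B_0(G)\oplus\Pic^0(\KU_G)$. The local twists give an exact sequence
\[
0\to\Pic(R(G))\to\Pic'(\KU_G)\xrightarrow{(\alpha_{p,s})}\prod_{p,s}B_0(Z(s))_{(p)},
\]
and $\Pic^0(\KU_G)$ is the subgroup on which all $\alpha_{p,1}$ vanish.
\end{proposition}
\begin{proof}
Let $L\in\Pic^0(\KU_G)$. We show that $\chi_g(L)$ is trivial by induction on the order of $g$. If this order is a prime power, the claim follows from Proposition \ref{prop:split} and Lemma \ref{lem:specialize} with $s=1$.

Otherwise, let $p$ be a prime dividing the order. Write $g=su$ as a commuting product of a $p$-regular element and a $p$-element. By induction $\chi_s(L)$ is trivial, so $F_s(L)$ lies in the finite $p$-group $\Loc(Z(s))$. Hence $L^{\otimes p^k}$ is trivial at $\fm_{p,s}$ for some $k$, and Lemma \ref{lem:specialize} shows that $\chi_g(L)$ has $p$-power order. This holds for two different primes, so $\chi_g(L)$ is trivial.

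By Example \ref{ex:character}, the geometric twists with trivial characters are the $K^\alpha$ with $\alpha\in B_0(G)$. This gives the direct sum decomposition.

Now let $L\in\Pic'(\KU_G)$ and $\alpha=\alpha_{p,s}(L)$. Lemma \ref{lem:specialize}, applied to $\res_{Z(s)}L\otimes K^{-\alpha}$, shows that $\chi_{su}(K^\alpha)$ is trivial for all $p$-elements $u\in Z(s)$. So $\alpha\in B_0(Z(s))$ by Example \ref{ex:character} and Lemma \ref{lem:commutator}. The remaining claims follow from Corollary \ref{cor:detect} and Proposition \ref{prop:split}.
\end{proof}

\subsection{Groups of Positive Dimension}

The local twists are constant along tori.

\begin{lemma}\label{lem:rigid}
Let $L\in\Pic'(\KU_H)$, let $s\in H$ be central and $p$-regular, and let $S\leq H$ be a central torus. Then $\alpha_{p,st}(L)=\alpha_{p,s}(L)$ for all $p$-regular $t\in S$.
\end{lemma}
\begin{proof}
The $p$-regular elements of $S$ are the points of the irreducible variety $\Hom(S^*,\Fbar^\times)$. For $x\in R(H)$, the function $t\mapsto x(st)\bmod p$ is regular, as one sees by applying Schur's lemma to irreducible representations. So for each $\alpha\in H^3(BH;\Z)_{(p)}$, the set of $t$ such that $L\otimes K^{-\alpha}$ is trivial at $\fm_{p,st}$ is open. These open sets are disjoint and cover the variety. Hence only one of them is non-empty.
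\end{proof}

\begin{lemma}\label{lem:lie}
~\begin{enumerate}
\item If $p$ does not divide $|\pi_0Z|$, then $B_0(Z)_{(p)}=0$.
\item If $s\in G$ is $p$-regular, then $p$ does not divide $|\pi_0(Z(s)\cap G^0)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the transfer lets us assume that $Z$ is connected. Let $\widetilde Z$ be an extension with class in $B_0(Z)$, and let $D$ be its semisimple commutator subgroup. An element $c\in\T\cap D$ is central in $D$, so it has finite order and lies in a maximal torus $T$ of $D$. If $w\in D$ represents a Coxeter element, then $t\mapsto[t,w]$ is an isogeny of $T$. Thus $c=[t,w]$ for some $t$ of finite order. The images of $t$ and $w$ in $Z$ commute, so $c=1$. It follows that $\T$ embeds in the torus $\widetilde Z/D$, and the extension splits.

For (2), let $s$ have order $n$. Conjugation by $s$ lifts to the universal cover of $G^0$, which is the product of a vector space and a simply connected compact group. The fixed points of the lift are connected by Borel's theorem \cite[Th\'eor\`eme 3.4]{Bor61}. Hence the connecting homomorphism $Z(s)\cap G^0\to H^1(\Z/n;\pi_1G^0)$ has connected kernel, and $\pi_0(Z(s)\cap G^0)$ is killed by $n$.
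\end{proof}

\begin{theorem}\label{thm:lie}
The group $\Pic^0(\KU_G)/\Pic(R(G))$ is finite. If it has $p$-torsion, then $\pi_0G$ contains an element of order $pq$ for some prime $q\neq p$.
\end{theorem}
\begin{proof}
The conjugation action of $G$ on itself has finitely many orbit types, so there are finitely many centralizers $Z$ up to conjugacy. Each has finite $H^3(BZ;\Z)$, so only finitely many primes occur. By Lemma \ref{lem:rigid}, for $s$ with $Z(s)=Z$ the class $\alpha_{p,s}(L)$ depends only on the component of the center of $Z$ containing $s$. Finiteness now follows from Proposition \ref{prop:characters}.

Suppose that $\pi_0G$ has no element of order $pq$, and let $L\in\Pic^0(\KU_G)$. We must show that $\alpha_{p,s}(L)=0$ for all $p$-regular $s$. If $s\notin G^0$, then the centralizer of its image in $\pi_0G$ has order prime to $p$. So $B_0(Z(s))_{(p)}=0$ by Lemma \ref{lem:lie}.

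If $s\in G^0$, choose a maximal torus $T$ containing $s$. Let $P$ be the preimage in $N_{Z(s)}(T)$ of a Sylow $p$-subgroup of $N_{Z(s)}(T)/T$. The Euler characteristic of $Z(s)/P$ is prime to $p$. By the Becker--Gottlieb transfer it therefore suffices to show that $\alpha_{p,s}(\res_PL)=0$. The homomorphism $t\mapsto\prod_{w\in P/T}w(t)$ maps $T$ onto a central torus $S$ of $P$. It sends $s$ to $s^{|P/T|}$, which generates $\langle s\rangle$, so $s\in S$. Lemma \ref{lem:rigid} gives $\alpha_{p,s}(\res_PL)=\alpha_{p,1}(\res_PL)=0$.
\end{proof}

\begin{corollary}\label{cor:connected}
If $G$ is connected, then $\Pic(\KU_G)\cong\Z/2\oplus H^3(BG;\Z)$.
\end{corollary}
\begin{proof}
It remains to see that $\Pic(R(G))=0$. This is known from multiplicative invariant theory \cite[Chapter 5]{Lor05}, and we recall the argument. Write $R(G)=\Z[\Lambda]^\Omega$ for the weight lattice $\Lambda$ and the Weyl group $\Omega$. Let $N$ be an invertible $R(G)$-module. Then $N\otimes_{R(G)}\Z[\Lambda]$ is free on some element $x$, and its invariants are $N$ by flatness. The action on $x$ is given by a cocycle $\Omega\to\{\pm1\}\times\Lambda$. Base change along the augmentation maps $N$ onto $\Z x$, so the sign part of the cocycle is trivial.

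Thus $\Omega$ permutes the basis $\Lambda x$, and $N$ is spanned by the orbit sums. As $N$ maps onto $\Z x$, the orbit lengths have greatest common divisor $1$. The class of the cocycle in $H^1(\Omega;\Lambda)$ vanishes on each stabilizer, so it is killed by each orbit length and must be zero. Hence $x$ can be chosen invariant, and $N$ is free.
\end{proof}

\section{Finite Groups}\label{sec:finite}

From now on $G$ is finite. Our goal is to find the image of the local twists, and to present the group $\Pic'(\KU_G)$ in terms of projective characters.

\begin{definition}
Let $B_p(G)$ be the group of families $\alpha_s\in B_0(Z(s))_{(p)}$, indexed by the $p$-regular elements $s\in G$, which are invariant under conjugation and satisfy $\alpha_{s^p}=\alpha_s$.
\end{definition}

Choosing representatives for conjugation and the relation $s\sim s^p$, we have
\begin{equation}\label{eq:Bp}
B_p(G)\cong\bigoplus_s\bigl(B_0(Z(s))_{(p)}\bigr)^{N_p(s)}.
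\end{equation}

\subsection{Divisors}

\begin{definition}
A \emph{divisor} on a commutative $\KU_G$-algebra $A$ is an invertible $A$-module $L$ with an equivalence of modules $y\colon A\otimes\Q\simeq L\otimes\Q$. Equivalence classes of divisors form a group $\Div(A)$. It is $\pi_0$ of the fiber of the map from the Picard space of $A$ to that of $A\otimes\Q$.
\end{definition}

An element $y\in\pi_0^GL\otimes\Q$ defines a divisor precisely if $yy'=1$ for some $y'\in\pi_0^GL^{-1}\otimes\Q$. We put $\one_p=\KU_G\otimes_\KU\KU_p^\wedge$.

\begin{proposition}\label{prop:glue}
Base change is an isomorphism $\Div(\one)\cong\bigoplus_p\Div(\one_p)$.
\end{proposition}
\begin{proof}
The elements $y$ and $y'$ have denominators at only finitely many primes, so the map lands in the direct sum. Suppose that $(L,y)$ becomes trivial at all $p$. Then the finitely generated abelian groups $\pi_0^GL^{\pm1}$ are torsion-free, and $y,y'$ are integral at every prime. So $y$ comes from an equivalence $\one\simeq L$. This proves injectivity.

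Let $(L_p,y)$ be a divisor on $\one_p$. The divisors $(\one,p^k)$ are trivial away from $p$. After multiplying by one of them, we may assume that $y'$ comes from a map $L_p\to\one_p$. Its cofiber $Q$ is a compact $\one_p$-module with $Q[1/p]=0$. Hence some $p^k$ acts as zero on $Q$, and $Q$ is a retract of $Q/p^k$. Since $\one_p/p^k\simeq\one/p^k$, it follows that $Q$ is perfect over $\one$ and that $Q\otimes_\KU\KU_p^\wedge\simeq Q$.

Let $L$ be the fiber of the composite $\one\to\one_p\to Q$. It is perfect. The map $L\to\one$ is an equivalence after inverting $p$, and its base change to $\one_p$ is $L_p\to\one_p$. So the evaluation map $L\otimes L^\vee\to\one$ is an equivalence both after inverting $p$ and modulo $p$, and $L$ is invertible. We have found a divisor which is $(L_p,y)$ at $p$ and trivial at all other primes.
\end{proof}

\subsection{Local Divisors}

Fix a prime $p$. Let $n$ be the part of $|G|$ prime to $p$, and put $\cO=\Z_p[\zeta_n]\subset W$. Its Galois group $\Gamma$ over $\Z_p$ is generated by the Frobenius $\varphi$. Let $\KU_\cO$ be the corresponding \'etale extension of $\KU_p^\wedge$. For $H\leq G$ we write
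\[
\KU_{H,\cO}=\KU_H\otimes_\KU\KU_\cO\qquad\text{and}\qquad R_\cO(H)=R(H)\otimes\cO.
\]
By Brauer's theory \cite[Section 11.4]{Ser77}, $R_\cO(H)$ is a product of local rings $e_sR_\cO(H)$, one for each $p$-regular conjugacy class of $H$. The idempotent $e_s$ is the characteristic function of the set of elements whose $p$-regular part is conjugate to $s$. Acting through $\cO$, the Frobenius sends $e_s$ to $e_{s^p}$.

The map $\KU_\cO\to E$ extends $F_s$ to $\KU_{H,\cO}$-modules. For perfect modules $M$ we then have
\begin{equation}\label{eq:O-completion}
e_s\pi_*^H(M)\otimes_\cO W\cong\pi_*\bigl(F_s(M)^{hZ_H(s)}\bigr).
\end{equation}
Indeed, for modules extended from $\KU_H$ this is Theorem \ref{thm:completion}, and these generate the perfect modules as a thick subcategory.

\begin{lemma}\label{lem:centralizer}
Let $s\in G$ be $p$-regular and $Z=Z(s)$. Restriction to $Z$, followed by projection with $e_s\in R_\cO(Z)$, is a symmetric monoidal equivalence from perfect $e_s\KU_{G,\cO}$-modules to perfect $e_s\KU_{Z,\cO}$-modules.
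\end{lemma}
\begin{proof}
The right hand side of \eqref{eq:O-completion} is the same for $H=G$ and $H=Z$, and $W$ is faithfully flat over $\cO$. Applying this to modules of the form $M^\vee\otimes N$ shows that the functor is fully faithful. Its image is therefore thick. The image contains the generators, since $Z/H$ is a summand of the $Z$-set $G/H$ for every $H\leq Z$.
\end{proof}

\begin{definition}\label{def:D}
Let $s\in G$ be $p$-regular and $Z=Z(s)$. Consider pairs $(\widetilde Z,y)$ consisting of
\begin{enumerate}
\item a central extension $\widetilde Z$ of $Z$ by $\T$ whose class $\alpha$ is $p$-primary, and
\item an element $y\in e_s(R^\alpha(Z)\otimes\cO[1/p])$ whose character is non-zero at the lifts of $su$, for all $p$-elements $u\in Z$.
\end{enumerate}
Let $D(s)$ be the set of such pairs up to isomorphism of extensions and multiplication of $y$ by units of $e_sR_\cO(Z)$. We multiply pairs by Baer sum and tensor product.
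\end{definition}

\begin{lemma}\label{lem:D}
Sending $(\widetilde Z,y)$ to $(e_s(K^\alpha\otimes_\KU\KU_\cO),y)$ is an isomorphism $D(s)\cong\Div(e_s\KU_{Z,\cO})$. The classes $\alpha$ which occur are exactly those in $B_0(Z)_{(p)}$.
\end{lemma}
\begin{proof}
A class function of weight one on $\widetilde Z$ can be non-zero at a lift of $g$ if and only if $\langle g,-\rangle_\alpha=1$. These functions are spanned by characters. So if an element $y$ as in (2) exists, then $\alpha\in B_0(Z)$ by Lemma \ref{lem:commutator}. Conversely, if $\alpha\in B_0(Z)$, then $e_s$ times a generic integral combination of characters satisfies (2).

An element of $e_sR_\cO(Z)[1/p]$ is a unit if and only if it vanishes at no $su$. Given $y$ satisfying (2), choose $y''$ satisfying (2) for $-\alpha$. Then $yy''$ is a unit, so $y$ defines a divisor. Conversely, $yy'=1$ implies (2).

Now let $(L,y)$ be any divisor on $e_s\KU_{Z,\cO}$. Then $y$ gives a non-zero invariant vector in $\pi_0F_s(L)\otimes\Q$, so $F_s(L)\in\Loc(Z)$. By Theorem \ref{thm:local}, $F_s(L\otimes K^{-\alpha})$ is trivial for a unique $p$-primary $\alpha$. As in Corollary \ref{cor:detect}, it follows from \eqref{eq:O-completion} that this module and its inverse have elements whose product is a unit of the local ring $e_sR_\cO(Z)$. Hence $L\simeq e_s(K^\alpha\otimes_\KU\KU_\cO)$. The automorphisms of this invertible module up to homotopy are the units of $e_sR_\cO(Z)$, which gives the claim.
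\end{proof}

The group $G\times\Gamma$ acts on $\prod_sD(s)$, where $s$ runs through all $p$-regular elements. Here $G$ acts by conjugation, and $\varphi$ acts on the coefficients $\cO$ and carries $D(s)$ to $D(s^p)$. We define
\[
D_p(G)=\Bigl(\prod_sD(s)\Bigr)^{G\times\Gamma}.
\]

\begin{proposition}\label{prop:descent}
There is an isomorphism $\Div(\one_p)\cong D_p(G)$. The map $D_p(G)\to B_p(G)$ which forgets the elements $y$ is surjective.
\end{proposition}
\begin{proof}
Decompose $\KU_{G,\cO}$ by the idempotents $e_s$. Lemmas \ref{lem:centralizer} and \ref{lem:D} are natural for conjugation and for automorphisms of $\cO$, and $Z(s)$ acts trivially on $D(s)$. So we obtain a $\Gamma$-equivariant isomorphism
\[
\Div(\KU_{G,\cO})\cong\Bigl(\prod_sD(s)\Bigr)^G.
\]

Put $R=R_\cO(G)$. The map $\KU_p^\wedge\to\KU_\cO$ is a faithful $\Gamma$-Galois extension. By Galois descent, cf.~\cite[Section 3]{MS16}, the space of divisors on $\one_p$ is the space of homotopy fixed points of $\Gamma$ on the space $X$ of divisors on $\KU_{G,\cO}$. The long exact sequence of the fibration defining $X$ shows that, for $k\geq1$, the group $\pi_kX$ vanishes for odd $k$ and is $R[1/p]/R$ for even $k$. These $\Gamma$-modules are cohomologically trivial, because $\cO$ is free over $\Z_p[\Gamma]$. Hence $\Div(\one_p)\cong(\pi_0X)^\Gamma=D_p(G)$.

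By Lemma \ref{lem:D} there is an exact sequence of $\Gamma$-modules
\[
1\to R[1/p]^\times/R^\times\to\Div(\KU_{G,\cO})\to\Bigl(\prod_sB_0(Z(s))_{(p)}\Bigr)^G\to0,
\]
and the invariants of the last term are $B_p(G)$. It therefore suffices to show that $H^1(\Gamma;R[1/p]^\times)$ and $H^2(\Gamma;R^\times)$ vanish. The first does by Hilbert's Theorem 90, since $R(G)\otimes\Q_p$ is a product of fields. As $\Gamma$ is cyclic, the second is the cokernel of the norm $R^\times\to(R(G)\otimes\Z_p)^\times$. This norm is onto, because $R$ is a Galois extension of a product of complete local rings with finite residue fields.
\end{proof}

\subsection{The Picard Group}

A unit $x$ of $R(G)\otimes\Q$ determines an element of each $D_p(G)$. Its component at $s$ is the trivial extension together with $y=e_s\res_{Z(s)}x$.

\begin{theorem}\label{thm:finite}
For every finite group $G$ there are exact sequences
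\begin{gather*}
(R(G)\otimes\Q)^\times\to\bigoplus_pD_p(G)\to\Pic'(\KU_G)\to0,\\
0\to\Pic(R(G))\to\Pic'(\KU_G)\xrightarrow{(\alpha_{p,s})}\bigoplus_pB_p(G)\to0.
\end{gather*}
The subgroup $\Pic^0(\KU_G)$ is the preimage of the families whose components at $s=1$ vanish.
\end{theorem}
\begin{proof}
A rationally trivial module has trivial characters. Conversely, let $L\in\Pic'(\KU_G)$ and choose a prime $p$ not dividing $|G|$. Every $g\in G$ is then $p$-regular, and $\Loc(Z(g))=0$ by Theorem \ref{thm:local}. By Corollary \ref{cor:detect} there are $y\in\pi_0^GL$ and $y'\in\pi_0^GL^{-1}$ with $(yy')(g)\neq0$. Generic linear combinations achieve this for all $g$ at once. Then $yy'$ is a unit of $R(G)\otimes\Q$, so $L$ is rationally trivial.

Thus $\Pic'(\KU_G)$ is the cokernel of $(R(G)\otimes\Q)^\times\to\Div(\one)$, and Propositions \ref{prop:glue} and \ref{prop:descent} give the first sequence. By the proof of Lemma \ref{lem:D}, the composite $\Div(\one)\to D_p(G)\to B_p(G)$ sends $(L,y)$ to $(\alpha_{p,s}(L))_s$. The same two propositions therefore show that the image of the local twists is exactly $\bigoplus_pB_p(G)$. The rest is Proposition \ref{prop:characters}.
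\end{proof}

Together with \eqref{eq:Bp} and Proposition \ref{prop:split}, this proves Theorem \ref{intro:finite}.

\begin{corollary}
The group $\Pic(\KU_G)$ is finite. The group of rationally trivial invertible modules modulo algebraic ones is Pontryagin dual to $\bigoplus_pSK_1(\Z_p[G])$.
\end{corollary}
\begin{proof}
The ring $R(G)$ is an order in a product of number fields, so its class group is finite. Let $H_2^{\mathrm{ab}}(Z)\subseteq H_2(Z)$ be generated by the homology of the abelian subgroups of $Z$. Oliver \cite[Theorem 12.5]{Oli88} proves that
\[
SK_1(\Z_p[G])\cong\bigoplus_sH_0\bigl(N_p(s);H_2(Z(s))/H_2^{\mathrm{ab}}(Z(s))\bigr)_{(p)},
\]
with $s$ running through the same set as in \eqref{eq:Bp}. Since $B_0(Z)$ is dual to $H_2(Z)/H_2^{\mathrm{ab}}(Z)$, this group is dual to $B_p(G)$.
\end{proof}

\begin{example}
Suppose that $G$ has prime power order, or that all its Sylow subgroups are abelian. The group $B_0(Z)_{(p)}$ embeds in the Bogomolov multiplier of a Sylow $p$-subgroup of $Z$, so the last term in Theorem \ref{intro:finite} vanishes. Hence $\Pic(\KU_G)=\Tw(G)\oplus\Pic(R(G))$. For an odd prime $p$, Rim's computation of $\Pic(\Z[C_p])$ \cite{Rim59} gives
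\[
\Pic(\KU_{C_p})\cong\Z/2\oplus\mathrm{Cl}(\Q(\zeta_p)).
\]
\end{example}

\begin{example}\label{ex:exotic}
Let $G=C_q\times P$, where $P$ is a $p$-group and $q\neq p$ is prime. Let $r$ be the number of primes of $\Z[\zeta_q]$ above $p$. Then
\[
\Pic(\KU_G)\big/\bigl(\Tw(G)\oplus\Pic(R(G))\bigr)\cong B_0(P)^{\oplus r}.
\]
There are groups $P$ of order $64$ with $B_0(P)\neq0$ \cite{CHKK10}, so exotic modules exist for the groups $C_3\times P$ of order $192$. This order is minimal. Indeed, an exotic module requires a non-trivial $p$-regular element commuting with a $p$-group whose Bogomolov multiplier is non-zero. Such a $p$-group has order at least $p^5$ \cite{CK01}, and at least $64$ if $p=2$ \cite{CHKP08}.
\end{example}

\end{document}
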